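\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ap\'ery constants at finite places]{On the Ap\'ery constants of Landau-Ginzburg models at finite places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
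We define $p$-adic Ap\'ery constants from the quantum recurrence and prove that they are special values of $p$-adic higher normal functions. For the threefolds $V_{12},V_{16},V_{18},R_1$, one motivic class gives the Ap\'ery constant at every place of $\Q$. For any tempered Landau-Ginzburg model, in particular for all $105$ families of Fano threefolds, one class gives the constants at all but finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}
Da Silva \cite{dS} proved that the Ap\'ery constants of four Fano threefolds are special values of higher normal functions, attached to motivic cohomology classes on the Landau-Ginzburg mirror. A motivic class has a regulator at every place, and his theorem concerns the archimedean one. The aim of this paper is to show that the quantum recurrence determines the other regulators as well, and that for this neither an involution nor a restriction on the dimension is needed.

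Let $\phi\in\Q[x_1^{\pm1},\dots,x_n^{\pm1}]$, $n\geq2$, be a Laurent polynomial whose Newton polytope has the origin in its interior. Let $a_m$ be the constant term of $\phi^m$, and put
\[
A(t)=\sum a_mt^m,\qquad D=t\tfrac{d}{dt}.
\]
We call $\phi$ a mirror of a Fano manifold if, after adding a constant to $\phi$, the series $A$ is the regularized quantum period. The sequence $a$ satisfies a linear recurrence with polynomial coefficients, of minimal order $d$ say. Let $S$ be the $d$-dimensional space of its rational solutions, considered for $m\gg0$. The real Ap\'ery constant of $b\in S$ is $\lim b_m/a_m$.

\begin{example}\label{four}
For the mirrors of $V_{12},V_{16},V_{18}$ and $R_1$ used in \cite{dS}, the recurrence is that of
\[
L=D^3-t(2D+1)(c_1D^2+c_1D+c_0)+ct^2(D+1)^3,
\]
with $(c_1,c_0,c)=(17,5,1),(12,4,16),(9,3,-27),(10,4,64)$. Let $b$ be the solution with $b_0=0$, $b_1=1$, so that $B=\sum b_mt^m$ satisfies $LB=t$. Then
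\begin{equation}\label{cas}
a_{m-1}b_m-a_mb_{m-1}=c^{m-1}/m^3 .
\end{equation}
The real constants $\alpha_\infty(b)$ are $\frac16\zeta(3)$, $\frac7{32}\zeta(3)$, $\frac13L(\chi,3)$ and $\frac7{24}\zeta(3)$, where $\chi$ is the quadratic character modulo $3$.
\end{example}

For these four families of $K3$ surfaces $X_t=\overline{\{1-t\phi=0\}}$, with residue forms $\omega_t$, \cite[Theorem 1.3]{dS} provides a class $\tilde\Xi\in H^3_{\mathcal M}(-,\Q(3))$ on the part of the total space where $t\ne\infty$. A branch of its normal function at $t=0$ is
\begin{equation}\label{real}
\langle r_\infty(\tilde\Xi_t),\omega_t\rangle=k_X\,\big(\alpha_\infty(b)A(t)-B(t)\big).
\end{equation}
Here $r_\infty$ is the Abel-Jacobi map, and $k_X\in\Q^*$, except that $k_X\in\sqrt{-3}\,\Q^*$ for $V_{18}$. See also \cite{BKV} for $R_1$. Golyshev, Kerr and Sasaki \cite{GKS} proved such a formula for all five threefolds of \cite{Gol}, and further cases are treated in \cite{Ker}, \cite{Ov}. These results are all archimedean.

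The real constant can be characterized in a way that makes sense at any place $v$.

\begin{definition}\label{growth}
In Example \ref{four}, $\alpha\in\Q_v$ is the \emph{Ap\'ery constant $\alpha_v(b)$ in the sense of growth} if $B-\alpha A$ has a larger $v$-adic radius of convergence than $A$.
\end{definition}

Constants of this kind occur in work of Calegari \cite{Cal} and Beukers \cite{Beu2}. But the $a_m$ are integers, so \eqref{cas} shows that there is no such $\alpha$ at a prime $p\nmid c$. At these primes we compare $u_{pm}$ with $u_m$ instead. Let $\mathcal A_p$ be the ring of quotients of locally analytic functions $\Z_p\to\Q_p$ by nonzero polynomials over $\Q_p$.

\begin{definition}\label{frob}
A \emph{Frobenius operator} is an automorphism $F$ of $S\otimes\Q_p$ with $Fa=a$, for which there are $\Phi_{ij}\in\mathcal A_p$ such that
\[
u_{pm+i}=\sum_{j=0}^{d-1}\Phi_{ij}(m)\,(Fu)_{m+j}\qquad(u\in S\otimes\Q_p,\ 0\le i<d,\ m\gg0).
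\]
Suppose that there is exactly one such $F$, and that $1$ is a simple root of its characteristic polynomial. Let $\alpha_p$ be the linear form with $\alpha_p\circ F=\alpha_p$ and $\alpha_p(a)=1$. We call $\alpha_p(b)$ the \emph{Ap\'ery constant of $b$ in the sense of Frobenius}.
\end{definition}

This definition involves only the recurrence and its solution $a$. On the motivic side, let $r_p$ be the $p$-adic Abel-Jacobi map (see Section \ref{sec2}), and put
\[
\mathcal N_v(t)=k_X^{-1}\langle r_v(\tilde\Xi_t),\omega_t\rangle .
\]
We write $\zeta_p(3)$ for the value at $3$ of the Kubota-Leopoldt $L$-function of the inverse square of the Teichm\"uller character. Our first result extends da Silva's theorem from one place to all places.

\begin{theorem}\label{main1}
Let $X$ be one of $V_{12},V_{16},V_{18},R_1$. The Ap\'ery constant $\alpha_v(b)$ exists at every place $v$ of $\Q$, in the sense of growth if $v=\infty$ or $v\mid c$, and in the sense of Frobenius otherwise. At every place,
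\[
\alpha_v(b)=\mathcal N_v(0).
\]
At a prime $p$ the common value is $\rho\,\zeta_p(3)/(1-p^{-3})$, where $\rho=\frac16,\frac7{32},0,\frac7{24}$ respectively.
\end{theorem}

Our second result removes the hypotheses on $X$. Let $Y\to\mathbb A^1$ be a fiberwise compactification of $\phi$, with fibers $Y_\lambda$, where $\lambda=1/t$. If $\phi$ is tempered, the symbol $\{x_1,\dots,x_n\}$ extends to a class $\Xi$ on $Y$. Its $p$-adic normal function is $\nu_p(\lambda)=r_p(\Xi|_{Y_\lambda})$. We evaluate it at $\lambda=0$, which is the point that the involution of \cite{dS} carries to $t=0$.

\begin{theorem}\label{main2}
For any $\phi$ as above and all but finitely many $p$, the Ap\'ery constants exist in the sense of Frobenius. If $\phi$ is tempered, there are $\Q$-linear maps $b\mapsto b^\natural\in\Q$ and $b\mapsto\gamma_b\in H^{n-1}_{dR}(Y_0)^\vee$ on $S$, independent of $p$, such that
\[
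\alpha_p(b)=b^\natural+\langle\nu_p(0),\gamma_b\rangle\qquad(b\in S)
\]
for all but finitely many $p$. Each of the $105$ families of smooth Fano threefolds has a tempered mirror, and it stays tempered when a rational constant is added.
\end{theorem}

Here $a^\natural=1$ and $\gamma_a=0$, so the term $b^\natural$ is removed by subtracting a multiple of $a$ from $b$. As a corollary of the proof of Theorem \ref{main1}, the Ap\'ery constant appears in the leading error term of the supercongruence between $a_{pm}$ and $a_m$ (Corollary \ref{cong}).

Several ideas in the proofs are borrowed. The use of Eisenstein series of weight $4$ goes back to Beukers \cite{Beu1}; see also \cite{GZ}. At the primes dividing $c$ we follow Calegari's method. The relation between Ap\'ery constants and Mellin transforms is due to Bloch and Vlasenko \cite{BlV}. The analytic dependence of Frobenius on a Kummer exponent is Dwork's Boyarsky principle \cite{Dw}, \cite{Loe}. Related results are the appearance of $p$-adic zeta values in Frobenius structures of differential equations \cite{BeV}, and an Ap\'ery limit modulo $p$ for another recurrence \cite{Ba}.

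\begin{remark}
All motivic cohomology groups and $K$-groups below have rational coefficients.
\end{remark}

\section{Toric motivic classes and their regulators}\label{sec2}
Let $T=\mathbb G_m^n$. Choose a smooth projective $Z\supset T$ over $\Q$, with simple normal crossings complement, on which $\phi$ extends to a morphism to $\PP^1$. Let $Z_\infty$ be the reduced fiber over $\infty$ and $Y=Z\setminus Z_\infty$. Following \cite{DK}, we make the following definition.

\begin{definition}
The polynomial $\phi$ is \emph{tempered} if $\{x_1,\dots,x_n\}\in K_n^M(\Q(Y))$ is the restriction of a class $\Xi\in H^n_{\mathcal M}(Y,\Q(n))$.
\end{definition}

We will use the following observation twice. Let $v$ be the valuation of a prime divisor of $Y$ along which some $x_i$ is not a unit. After a monomial change of coordinates, $v(y_1)=\dots=v(y_{n-1})=0<v(y_n)$. Write
\[
\phi=y_n^{-h}\big(\phi_v(y_1,\dots,y_{n-1})+O(y_n)\big),
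\]
where $\phi_v$ is the polynomial of a proper face of the Newton polytope. Since $h>0$ and $v(\phi)\ge0$, we have, in the residue field of $v$,
\begin{equation}\label{face}
\phi_v(\bar y_1,\dots,\bar y_{n-1})=0 .
\end{equation}

\begin{lemma}\label{top}
The form $\omega=\bigwedge dx_i/x_i$ spans $F^nH^n_{dR}(Y)=H^0(Z,\Omega^n(\log Z_\infty))$. The restriction map $\ct:H^n(Y)\to H^n(T)=\Q(-n)$ is an isomorphism on $Gr^W_{2n}$, and $\ct[\phi^m\omega]=a_m$.
\end{lemma}
\begin{proof}
The form $\omega$ has logarithmic poles along $Z\setminus T$. Its residue along $v$ is a multiple of $\bigwedge_{i<n}d\bar y_i/\bar y_i$, which vanishes by \eqref{face}. So $\omega$ is regular on $Y$. It spans $H^0(Z,\Omega^n(\log Z_\infty))$ because it spans the larger space $F^nH^n_{dR}(T)$. Finally, $Gr^W_{2n}H^n(Y)$ has type $(n,n)$, so $F^n$ maps onto it.
\end{proof}

The next proposition is known for Minkowski polynomials \cite[Proposition 2.4]{dS}, \cite{Ov}. We include a proof that also covers the remaining seven families.

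\begin{proposition}\label{temp}
Every smooth Fano threefold has a mirror $\phi$ such that $\phi+\mathrm{const}$ is tempered for every rational constant.
\end{proposition}
\begin{proof}
Suppose that the polynomial of each proper face is a monomial times a product of factors
\begin{equation}\label{factors}
1+\mu_1\qquad\text{or}\qquad \mu_2+(1+\mu_1)^k,
\end{equation}
where the $\mu_i$ are monomials with linearly independent exponents. The tame symbol of $\{x_1,x_2,x_3\}$ along $v$ is a multiple of $\{\bar y_1,\bar y_2\}$. By \eqref{face} one of the factors \eqref{factors} vanishes at $(\bar y_1,\bar y_2)$, so this symbol is torsion by the Steinberg relation. Thus all tame symbols on $Y$ vanish. The higher differentials of the coniveau spectral sequence take values in subquotients of sums of groups $H^0_{\mathcal M}(-,\Q(1))$ and $H^{-2}_{\mathcal M}(-,\Q(0))$ of fields, and these are zero. So $\phi$ is tempered. The hypothesis does not involve the constant term.

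The $98$ families with very ample anticanonical class have Minkowski mirrors \cite{CCGK}, whose face polynomials have the required form by definition. For the others, put $g_1=(1+x+y)^6/(x^2y^3)$, $g_2=(1+x+y)^4/(xy)$ and $l=1+x+y+z$, and take
\[
\frac{l^6}{xyz},\quad z+\frac{g_1}{z},\quad \frac{l^2}{x}+\frac{l^4}{yz},\quad (1+z)\Big(g_i+\frac1z\Big),\quad z+\frac1z+g_i\qquad(i=1,2).
\]
The multinomial theorem gives the periods listed in \cite{CCGK} for the families 1-1, 1-11, 2-2, 2-1, 2-3, 10-1 and 9-1. Apart from monomials and linear forms, the factors of these polynomials have a tetrahedron or a bipyramid as Newton polytope. Up to a monomial, each of their facet polynomials is a power of a linear form or has the second shape in \eqref{factors}.
\end{proof}

We now recall the $p$-adic Abel-Jacobi map. Let $W$ be a proper variety of dimension $n-1$ over a number field, let $K$ be a $p$-adic completion of that field, and put $V=H^{n-1}_{\text{\'et}}(\overline W,\Q_p(n))$. A class $z\in H^n_{\mathcal M}(W,\Q(n))$ vanishes in $H^n_{\text{\'et}}(\overline W,\Q_p(n))$ for weight reasons, so it gives an element of $H^1(K,V)$. Since $F^nH^{n-1}_{dR}=0$, the Bloch-Kato exponential \cite{BK} is a map
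\[
H^{n-1}_{dR}(W/K)\longrightarrow H^1(K,V).
\]
When it is bijective, $r_p(z)$ is the preimage of the class of $z$.

By the Euler characteristic formula, the exponential is bijective if Frobenius has no fixed vector in $D_{cris}(V)$ and $H^2(K,V)=0$. This holds for almost all $p$, since the weights of $V$ are at most $-n-1$. It holds for all $p$ if the graded pieces of $V$ are Artin twists of $\Q_p(2)$ and $\Q_p(3)$. For a crystalline extension of $\Q_p$ by $V$, the preimage is, up to a universal sign,
\begin{equation}\label{lifts}
(\text{the Frobenius-invariant lift of }1)-(\text{the lift of $1$ in }F^0).
\end{equation}

On $K_5$ of a number field the same construction gives the syntomic regulator \cite{Bes}, and we fix the sign as in \cite{BBJR}. The $p$-adic Beilinson formula is a theorem for the field $\Q$ and all $p$, by work of Coleman, Gros, Besser and de Jeu; see \cite[\S2 and \S4]{BBJR}. It says that for $z\in H^1_{\mathcal M}(\Q,\Q(3))$ and $x\in\Q$,
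\begin{equation}\label{borel}
r_\infty(z)\equiv x\,\zeta(3)\bmod\Q(3)\quad\Longrightarrow\quad r_p(z)=x\,\frac{\zeta_p(3)}{1-p^{-3}} .
\end{equation}

\section{Uniqueness of the Frobenius operator}
In this section we work over $\C_p$. Let $C$ be a projective curve with good reduction. Let $\mathcal K_C$ be the field of functions that are meromorphic outside finitely many closed discs, each properly contained in a residue disc. Let $\mathcal O\subset\mathcal K_{\PP^1}$ be the subring of functions that have poles only at $0$ and $\infty$, and for which no disc is removed from the residue disc of $0$. Then $\mathcal O\subset\C_p((t))$.

A differential module is \emph{solvable} if its solutions converge on a generic residue disc. Suppose that a solvable module has at most one singular point in a given residue disc, and that this point is regular with exponents in $\Z_{(p)}$. Christol's transfer theorem \cite[\S13.7]{Ked} says that the module then has a basis on the whole disc, meromorphic at that point, in which $z\frac d{dz}$ acts by a constant matrix. Here $z$ is a coordinate centered at the point.

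\begin{lemma}\label{sub}
Let $\mathcal V$ be a solvable differential module over $\C_p(C)$ with regular singularities, at most one in each residue disc, and exponents in $\Z_{(p)}$. Then every differential submodule of $\mathcal V\otimes\mathcal K_C$ is defined over $\C_p(C)$.
\end{lemma}
\begin{proof}
Taking an exterior power, we may assume that the submodule is a line. In a residue disc from which a closed disc is removed, use Christol's basis. On a Kummer cover of the remaining annulus, $\mathcal V$ is an iterated extension of trivial modules. The line maps isomorphically to one of the graded pieces, so it is spanned by a horizontal section. In Christol's basis such a section is a Laurent polynomial in a root of $z$. Hence the ratios of the coordinates of the line extend meromorphically over the disc. They are then meromorphic on all of $C$, so they are rational.
\end{proof}

For a sequence $u$ we write $U=\sum u_mt^m$, choosing the first few terms arbitrarily if they are not defined.

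\begin{lemma}\label{indep}
Let $S\ni a$ be the solution space of a recurrence of order $d$. Let $L\in\Q[t][D]$, of order $r$, be such that $LU$ is a polynomial for all $u\in S$. Assume:
\begin{enumerate}
\item $L$ is solvable and regular singular at $0$ and $\infty$, and the nonzero roots of its leading coefficient are $p$-adic units;
\item $1,A,\dots,D^{r-1}A$ are linearly independent over $\mathcal O$;
\item for $u\in S$, the equation $Ly=LU$ has an analytic solution on each residue disc containing one of these roots.
\end{enumerate}
If $\Phi_j\in\mathcal A_p$ and $\sum_{j<d}\Phi_j(m)a_{m+j}=0$ for $m\gg0$, then all $\Phi_j$ vanish. In particular the recurrence is minimal for $a$, and there is at most one Frobenius operator.
\end{lemma}
\begin{proof}
We may assume that the $\Phi_j$ are locally analytic. By Amice's theorem \cite{Am}, $\Phi_j(x-j)=\sum_kc_{jk}\binom xk$ with $|c_{jk}|=O(\varrho^k)$ for some $\varrho<1$. The operator
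\[
\Theta=\sum_{j,k}c_{jk}\,t^{-j}\binom Dk,\qquad\text{where }\binom Dk=\frac{t^k}{k!}\frac{d^k}{dt^k},
\]
sends $U$ to the series with coefficients $\sum_j\Phi_j(m)u_{m+j}$. It also acts on the analytic functions on any residue disc in $|t|=1$, because $\binom Dk$ has norm at most $\eta^{-k}$ on a closed subdisc of radius $\eta$.

Fix $u\in S$. For every solution $y$ of $Ly=LU$ we have
\[
\binom Dk y=\sum_{i<r}g_{ki}D^iy+h_k,
\]
with rational functions $g_{ki}$ independent of $u$, and $h_k$ depending only on $LU$. Let $\Pi=\prod(1-t/t_0)$, the product over the roots in (1) with multiplicity. Then $\Pi^kg_{ki}$ and $\Pi^kh_k$ are Laurent polynomials, and the poles of $g_{ki},h_k$ at $0,\infty$ have bounded order. Solvability passes to the inhomogeneous equation by variation of constants. So the Gauss norms of $g_{ki},h_k$ are $O((1+\delta)^k)$ for all $\delta>0$. By the maximum principle, this bound worsens by at most $\eta^{-k}$ on the set $|\Pi(t)|\ge\eta\max(1,|t|)^{\deg\Pi}$, apart from the fixed poles at $0,\infty$. Taking $\eta$ close to $1$ and summing, we get
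\begin{equation}\label{theta}
\Theta y=\sum_{i<r}g_iD^iy+h_U,\qquad g_i,h_U\in\mathcal O .
\end{equation}

Since $\Theta A$ is a Laurent polynomial, (2) gives $g_i=0$. Thus $\Theta U=h_U$ for all $u$. Applying \eqref{theta} to the solutions in (3) shows that $h_U$ extends analytically over all the removed discs. So $h_U$ is a Laurent polynomial. This means that $\sum_j\Phi_j(m)u_{m+j}=0$ for all $u\in S$ and $m\gg0$. The vectors $(u_m,\dots,u_{m+d-1})$ span $\Q^d$, so $\Phi_j(m)=0$ for $m\gg0$, and $\Phi_j=0$ by density.

It follows that the matrix $\Phi$ in Definition \ref{frob} is determined by $a$. It is invertible for $m\gg0$, so it determines $F$.
\end{proof}

\section{The $p$-adic higher normal function}

\subsection*{Proof of theorem \ref{main1}}
The case $v=\infty$ is \eqref{real}. Fix a prime $p$ and put
\[
\alpha=\rho\,\zeta_p(3)/(1-p^{-3}),\qquad \ell=B-\alpha A=\sum\ell_mt^m .
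\]

We first show that $\mathcal N_p(0)=\alpha$. We take $\tilde\Xi$ to be defined over $\Q(\sqrt{-3})$. This is no loss: it is defined over a number field, and its conjugates over $\Q(\sqrt{-3})$ have the same inhomogeneous term $-k_Xt$. They therefore have the same normal function modulo periods, and we replace $\tilde\Xi$ by their average.

The fiber $X_0$ is the toric boundary, so $r_p$ is defined on it for all $p$. The form $\omega_0$ is the realization of the tame symbol of $\{x_1,x_2,x_3\}$, which is a motivic homology class in $CH^2(X_0,2)$. Pairing $\tilde\Xi_0$ with this class gives
\[
z\in H^1_{\mathcal M}(\Q(\sqrt{-3}),\Q(3))=H^1_{\mathcal M}(\Q,\Q(3)),
\]
where the equality is Borel's rank computation. By functoriality, $r_p(z)=k_X\mathcal N_p(0)$. Likewise $r_\infty(z)\equiv k_X\alpha_\infty(b)$ modulo $\Q(3)$, as in \cite[Corollary 3.2]{dS}. The right side is congruent to $k_X\rho\,\zeta(3)$; for $V_{18}$ this holds because $\sqrt{-3}\,L(\chi,3)\in\Q(3)$. Now \eqref{borel} gives $\mathcal N_p(0)=\alpha$.

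It remains to recover $\alpha$ from the recurrence. We use the classical modular parametrizations (see \cite{Coo}), where $\eta_j=\eta(j\tau)$:
\[
\begin{array}{c|c|c|c|c}
 &N&w&t&A\\ \hline
V_{12}&6&w_6&(\eta_1\eta_6/\eta_2\eta_3)^{12}&(\eta_2\eta_3)^7/(\eta_1\eta_6)^5\\
V_{16}&8&w_8&(\eta_1\eta_8/\eta_2\eta_4)^{8}&(\eta_2\eta_4)^6/(\eta_1\eta_8)^4\\
V_{18}&9&w_9&(\eta_1\eta_9/\eta_3^2)^{6}&\eta_3^{10}/(\eta_1\eta_9)^3\\
R_1&6&w_3&-(\eta_2\eta_6/\eta_1\eta_3)^{6}&(\eta_1\eta_3)^4/(\eta_2\eta_6)^2
\end{array}
\]
Here $w$ is an Atkin-Lehner involution, and $t$ is a coordinate on $X_0(N)/w$ whose zero and pole are the cusps. The weight two form $A$ vanishes only at $t=\infty$, where it vanishes like $1/t$. Put $\theta=q\frac d{dq}$, $G=A\,\theta t/t$ and $H=tG$. Bol's identity reads
\begin{equation}\label{bol}
\theta^3(f/A)=G\cdot Lf .
\end{equation}
Let $\mathsf V_j$ be the substitution $q\mapsto q^j$, and let $\mathsf E=\frac1{240}+\sum_k\sum_{e\mid k}e^3q^k$. The forms $G$ and $H$ have weight $4$ on $\Gamma_0(N)$, and comparing the first coefficients gives
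\[
\begin{array}{c|c|c}
 &G&H\\ \hline
V_{12}&(-7+4\mathsf V_2-9\mathsf V_3+252\mathsf V_6)\mathsf E&(1-28\mathsf V_2+63\mathsf V_3-36\mathsf V_6)\mathsf E\\
V_{16}&(-4+4\mathsf V_2-16\mathsf V_4+256\mathsf V_8)\mathsf E&(1-21\mathsf V_2+84\mathsf V_4-64\mathsf V_8)\mathsf E\\
V_{18}&(-3+243\mathsf V_9)\mathsf E&\mathsf E\otimes\chi\\
R_1&(2-32\mathsf V_2-18\mathsf V_3+288\mathsf V_6)\mathsf E&(-1+\mathsf V_2+9\mathsf V_3-9\mathsf V_6)\mathsf E
\end{array}
\]
Define $\tilde G,\tilde H$ by replacing $\mathsf V_j$ with $j^{-3}\mathsf V_j$ in this table, and $\mathsf E$ with
\[
\tilde{\mathsf E}=\frac{\zeta_p(3)}{2(1-p^{-3})}+\sum_k\sum_{e\mid k}e^{-3}q^k .
\]
Then $\theta^3\tilde G=G-1$ and $\theta^3\tilde H=H$. The constant term of $\tilde H$ is $-\alpha$, so $\ell=A\tilde H$ by \eqref{bol}. Let $\varepsilon=\chi(p)$ for $V_{18}$ and $\varepsilon=1$ otherwise, and put
\[
e_G=A\,(1-p^{-3}\mathsf V_p)\tilde G,\qquad e_H=A\,(1-\varepsilon p^{-3}\mathsf V_p)\tilde H .
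\]
From the table, $e_G(0)=-\kappa\,\zeta_p(3)$, where $\kappa=\frac{17}6,\frac{13}8,\frac43,\frac23$ respectively.

\begin{lemma}\label{modular}
\leavevmode
\begin{enumerate}
\item[(a)] $L$ is solvable, and irreducible over $\mathcal K_{\PP^1}$.
\item[(b)] If $p\mid c$, the radius of convergence of $\ell$ exceeds $1$.
\item[(c)] If $p\nmid c$, then $\psi=\mathsf V_pt$, $\mu=A/\mathsf V_pA$, $e_G$ and $e_H$ lie in $\mathcal O$, and $e_G,e_H$ vanish at $\infty$. The removed discs lie in the supersingular residue discs, which are contained in $|t|=1$. A thin outer annulus of each of these has a finite \'etale cover by an annulus on which $L$ has a basis of solutions.
\item[(d)] If $p\nmid c$ and $k\in\Z$, then $Ly=t^k$ has an analytic solution on every residue disc in $|t|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N'$ be the prime-to-$p$ part of $N$. Let $C=X_1(M)$, with $M\ge5$ prime to $p$ and divisible by $N'$. We use the following facts from \cite{Katz}, \cite{Col1}, \cite{Col2}. Forms of level $N$ are overconvergent of tame level $N'$. The operator $\mathsf V_p$ preserves overconvergence and commutes with the Atkin-Lehner involutions of degree prime to $p$. The operator $\theta^3$ is injective from weight $-2$ to weight $4$, commutes with these involutions, and is the differential operator attached to the connection $\mathrm{Sym}^2H^1_{dR}$ on $C$. Finally, $\mathsf E^*=(1-p^{-3}\mathsf V_p)\tilde{\mathsf E}$ is overconvergent of weight $-2$.

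The twist $\mathsf E^*\otimes\chi$ is overconvergent as well. Indeed, it is a combination of translates by $\tau\mapsto\tau\pm\frac13$. These are automorphisms of $X_0(9)$ that preserve the connected component of the ordinary locus containing $i\infty$.

Let $C_0$ be $X_0(N')/w$ if the degree of $w$ is prime to $p$, and $X_0(N')$ otherwise. It is a projective line over $\Z_p$, with a coordinate $t'$ whose $q$-expansion is congruent to $t$ modulo $p$. For $p\nmid N$ take $t'=t$. For $p\mid N$, use $\eta_{pj}\equiv\eta_j^p$ and take the following, where $h_2=(\eta_2/\eta_1)^{24}$ and $h_3=(\eta_3/\eta_1)^{12}$:
\[
\begin{array}{c|c|c|c|c|c|c}
(X,p)&(V_{12},2)&(V_{12},3)&(R_1,3)&(V_{16},2)&(V_{18},3)&(R_1,2)\\ \hline
t'&h_3&h_2&-h_2&1/j&1/j&h_3/(1+27h_3)^2
\end{array}
\]
The ratio $t/t'$ is a unit congruent to $1$ on the ordinary locus of $C_0$. So $t$ is a coordinate on a strict neighborhood of that locus, and overconvergent modular functions on $C_0$ are overconvergent functions of $t$. If $p\nmid c$, both $t'=0$ and $t'=\infty$ are cusps. If $p\mid c$, the only supersingular point is $t'=\infty$.

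(a) By \eqref{bol}, $L$ pulls back to $\mathrm{Sym}^2H^1_{dR}$ on $C$. This connection is solvable and absolutely irreducible, and its only singularities are unipotent ones at the cusps. Lemma \ref{sub} shows that it is irreducible over $\mathcal K_C$, so $L$ is irreducible over $\mathcal K_{\PP^1}$. Since $\theta t/t=1+O(q)$, the map $t$ is generically \'etale modulo $p$, so $L$ is solvable.

(b) For $V_{16}$ and $R_1$ with $p=2$, the operator defining $\tilde H$ is divisible by $1-2^{-3}\mathsf V_2$. For $V_{18}$ with $p=3$, we have $\tilde H=\mathsf E^*\otimes\chi$. So $\tilde H$ is overconvergent of weight $-2$. For $R_1$ it has the same sign under $w$ as $A$, because $\theta^3\tilde H=H$ does. Hence $\ell=A\tilde H$ is an overconvergent function on the disc $|t|\le1$.

(c) The same argument applies to $\psi,\mu,e_G,e_H$. The forms $e_G/A$ and $e_H/A$ are holomorphic at the cusps, so $e_G,e_H$ vanish at $\infty$. The cover is provided by $C$, since the connection is trivial on its non-cuspidal residue discs.

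(d) The shape of $L$ shows that every Laurent polynomial is a combination of $1$ and $t$ modulo $L(\Q[t^{\pm1}])$. So we may assume $k\in\{0,1\}$. By \eqref{bol} we must solve $\theta^3f=G$ or $\theta^3f=H$.

Let $C'=C$ if $p\nmid N$. Otherwise $p$ exactly divides $N$, and we let $C'$ be the semistable modular curve of level $\Gamma_1(M)\cap\Gamma_0(p)$. Away from the cusps, $t$ is a unit on the integral model of $C'$. This follows from its $q$-expansion and, when $p\mid N$, from the fact that $w$ exchanges the two components. So the preimage of a residue disc in $|t|=1$ is a union of non-cuspidal residue classes of $C'$.

Now $G$ and $H$ are sums of pullbacks of forms on $C$ under degeneracy maps. These maps send each such class into a non-cuspidal residue disc of $C$, where the connection is trivial and $\theta^3$ is surjective. So the equation has a solution on the preimage. Its trace, divided by the degree, is a solution on the given disc.
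\end{proof}

Suppose that $p\mid c$. The series $A$ has integer coefficients and, by (a), does not lie in $\mathcal K_{\PP^1}$. Its radius of convergence is therefore $1$, and (b) proves the theorem in this case.

From now on $p\nmid c$. The hypotheses of Lemma \ref{indep} hold. For (1), use (a) and the leading coefficient $1-2c_1t+ct^2$. For (2), note that $A$ generates an irreducible module of rank three, which cannot contain $1$. Condition (3) follows from (d). So there is at most one Frobenius operator, and the next proposition gives $\alpha_p(b)=\alpha$.

\begin{proposition}\label{expl}
The map with $Fa=a$ and $F\ell=\varepsilon p^{-3}\ell$ is a Frobenius operator.
\end{proposition}
\begin{proof}
Put $\sigma f=A\,\mathsf V_p(f/A)=\mu\cdot(f\circ\psi)$ and $\sigma'g=\mathsf V_p(Gg)/G$. Then
\[
L\sigma=p^3\sigma'L,\qquad \sigma A=A,\qquad p^{-3}\sigma\ell=\varepsilon(\ell-e_H).
\]
The first identity follows from \eqref{bol}. It is an identity of differential operators, so it holds wherever both sides are defined. The operator $\mathsf V_p$ multiplies orders at the cusps by $p$, so $\sigma(t^j)$ has a pole of order $p(j+1)-1$ at $\infty$.

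For $k\ge1$ put
\[
Q_k=c^{1-k}\sum_{m\ge k}(a_{k-1}\ell_m-\ell_{k-1}a_m)t^m=c^{1-k}(a_{k-1}\ell-\ell_{k-1}A)+\pi_k,
\]
where $\pi_k$ is a polynomial of degree at most $k-2$. By \eqref{cas}, $Q_k=t^k/k^3+\cdots$ and $LQ_k=t^k$. Applying $\sigma$ gives
\begin{equation}\label{sq}
p^{-3}\sigma Q_k=c^{1-k}\big(\varepsilon a_{k-1}\ell-p^{-3}\ell_{k-1}A\big)+f_k,
\end{equation}
with $f_k=p^{-3}\sigma\pi_k-\varepsilon c^{1-k}a_{k-1}e_H\in\mathcal O$. Applying $L$ to \eqref{sq} gives
\begin{equation}\label{lf}
Lf_k=\sigma'(t^k)-\varepsilon c^{1-k}a_{k-1}t .
\end{equation}

Let $-p\le i\le1$, and let $z_i(k)$ be the coefficient of $t^{pk+i}$ on the left of \eqref{sq}. It equals the same coefficient of $(pk)^{-3}\mu\psi^k$. So $z_i=0$ for $i<0$, $z_0(k)=(pk)^{-3}$, and $z_1$ is a rational function of $k$. Put
\[
W_i(k)=c^{1-k}\big(\varepsilon a_{k-1}\ell_{pk+i}-p^{-3}\ell_{k-1}a_{pk+i}\big).
\]
The function $f_kt^{-pk-i}$ vanishes at $\infty$. The residue theorem therefore turns \eqref{sq} into
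\[
W_i(k)=z_i(k)+J_i(k),\qquad J_i(k)=\sum_{\mathfrak D}\Res_{\mathfrak D}\Big(f_k\,t^{-pk-i}\frac{dt}t\Big).
\]
The sum is over the supersingular discs, and each residue is taken on an outer annulus.

We claim that $J_i$ extends to a locally analytic function on $\Z_p$. Let $t_0$ be the Teichm\"uller center of $\mathfrak D$. Since $\psi\equiv t^p$, the map $\psi$ sends outer annuli of $\mathfrak D$ to outer annuli of the disc around $t_1=t_0^p$.

The operator $L$ is skew-adjoint for the pairing $\Res(fg\,dt/t)$. By Lemma \ref{modular}(d), a solution of $Ly=0$ on an annulus therefore pairs to zero with every power of $t$. So does any function analytic on $\mathfrak D$, such as a solution of $Ly=t$. Hence \eqref{lf} gives
\begin{equation}\label{res}
J_i(k)=p^{-3}\sum_{\mathfrak D}\Res_{\mathfrak D}\Big(\sigma(y_k)\,t^{-pk-i}\frac{dt}t\Big),
\end{equation}
where $y_k$ is \emph{any} solution of $Ly_k=t^k$ on an annulus near the boundary of the disc around $t_1$.

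We choose $y_k$ by a linear rule. Fix a closed annulus there and pass to the cover in Lemma \ref{modular}(c). Apply variation of constants, integrating Laurent series term by term and omitting the residue terms, and then take the normalized trace. This defines a bounded linear map $I$ to the functions on a smaller closed annulus. If $g$ is in the image of $L$, the omitted terms vanish and $LIg=g$. So we may take $y_k=I(t^k)$. As $t_1^k=t_0^{pk}$, the summand in \eqref{res} becomes
\[
\Res_{\mathfrak D}\Big(\sigma I\big((t/t_1)^k\big)\cdot t^{-i}(t/t_0)^{-pk}\,\frac{dt}t\Big).
\]
Expand the two powers in $t/t_1-1$ and $t/t_0-1$, which have sup norm less than $1$ on the annuli involved. We obtain a series in $\binom kj\binom{-pk}{j'}$ whose coefficients are independent of $k$ and decay exponentially in $j+j'$. Such a series is locally analytic on $\Z_p$. This proves the claim, and so $W_i\in\mathcal A_p$.

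Finally, for $i=0,1$, identity \eqref{cas} gives
\begin{equation}\label{interp}
u_{pm+i}=(pm)^3\big(W_i(m)\,(Fu)_m-c\,W_{i-p}(m+1)\,(Fu)_{m-1}\big)
\end{equation}
for $u=a$ and for $u=\ell$, hence for all $u$. The recurrence expresses $(Fu)_{m-1}$ through $(Fu)_m$ and $(Fu)_{m+1}$, which puts \eqref{interp} in the form of Definition \ref{frob}.
\end{proof}

This completes the proof of Theorem \ref{main1}.\hfill$\square$

\begin{corollary}\label{cong}
For the four threefolds, every prime $p\nmid c$ and all $m\ge1$,
\[
a_{pm}=a_m+(pm)^3\,\zeta_p(3)\,\big(c\rho\,a_{m-1}-\kappa\,a_m\big)+O(|m|_p^4),
\]
with an implied constant depending only on $p$. The coefficient of $(pm)^3a_{m-1}$ is $c(1-p^{-3})\mathcal N_p(0)$.
\end{corollary}
\begin{proof}
By \eqref{interp}, $a_{pm}=a_m+(pm)^3(J_0(m)a_m-cJ_{-p}(m+1)a_{m-1})$. The $J_i$ are Lipschitz and the $a_m$ are integers, so it suffices to compute two values. First, $J_{-p}(1)=W_{-p}(1)=(\varepsilon-p^{-3})\ell_0=-\rho\,\zeta_p(3)$. Second, $Le_G=1-\sigma'(1)$, so $L(p^{-3}\sigma y_0+e_G)=1$. Arguing as for \eqref{res}, we get $J_0(0)=-\sum\Res_{\mathfrak D}(e_G\,dt/t)=e_G(0)=-\kappa\,\zeta_p(3)$.
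\end{proof}

For the underlying supercongruences see \cite{OSS}, and for a refinement involving Bernoulli numbers in the case of Ap\'ery's sequence see \cite{Liu}.

\begin{example}
For $V_{16}$ we have $a=(1,4,40,544,\dots)$. At the real place, $b_m/a_m\to\frac7{32}\zeta(3)$. In $\Q_2$, the sequence $b_m-\frac14\zeta_2(3)a_m$ tends to zero exponentially. At every odd prime,
\[
a_{pm}=a_m+(pm)^3\zeta_p(3)\big(\tfrac72a_{m-1}-\tfrac{13}8a_m\big)+O(|m|_p^4).
\]
\end{example}

\subsection*{Proof of theorem \ref{main2}}
The last assertion is Proposition \ref{temp}. For the rest, put $\HH=H^n_{dR}(Y,Y_0)$. Forms of top degree define relative classes $e_m=[\phi^m\omega]\in\HH$ for $m\ge0$, and $\ct(e_m)=a_m$. We will identify $S$ with a subspace of $\HH^\vee$, and show that the Frobenius operator is induced by the crystalline Frobenius.

\smallskip
\emph{Step 1: a simple module.} Let $\mathcal G=H^n(Y,(\Omega^\bullet_Y[\partial],\,d-\partial\,d\phi\wedge))$ be the middle direct image of $\mathcal O_Y$, a module over the Weyl algebra $\Q[\lambda]\langle\partial\rangle$. Let $e\in\mathcal G$ be the class of $\omega$. Since $Y\to\mathbb A^1$ is projective, $\mathcal G$ underlies a polarizable Hodge module of weight $n$ \cite{Sai}. So it is semisimple and regular holonomic, with rational exponents. Its cohomology $\mathcal G/\partial\mathcal G$ is a mixed Hodge substructure of $H^n(Y)$, so $\ct$ is defined on $\mathcal G$. Let $\mathcal G_0$ be the quotient of $\mathcal G$ by the submodule $\{\xi:\ct(\lambda^m\xi)=0\text{ for all }m\ge0\}$.

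Decompose $\mathcal G\otimes\C$ into simple summands. The projectors preserve the weight filtration of $\mathcal G/\partial\mathcal G$, because the endomorphisms of the underlying perverse sheaf form a pure Hodge structure of weight zero and the action is a morphism of mixed Hodge structures. By Lemma \ref{top}, exactly one summand contributes to $Gr^W_{2n}$, and $\ct$ vanishes on all the others. Summands supported at points contribute only in weight $n$. Hence $\mathcal G_0$ is absolutely simple with full support. In particular it has no $\Q[\lambda]$-torsion.

\smallskip
\emph{Step 2: the solution space.} Put $s=-\partial\lambda$, and consider the Mellin transform $M=\mathcal G[\lambda^{-1}]\otimes_{\Q[s]}\Q(s)$ of \cite{LS}. The map
\[
\eta\,\partial^k\mapsto(-1)^ks(s-1)\cdots(s-k+1)\phi^{-k}\eta
\]
identifies $M$ with the $n$-th cohomology of $Y\setminus Y_0$ over $\Q(s)$ for the differential $d+s\,d\phi/\phi$. Here $\lambda$ acts by $\xi(s)\mapsto\phi\,\xi(s+1)$.

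Blow up $Z$ inside $Y_0$ to get $Z'$, on which the support $E=E_0\cup E_\infty$ of $\dv\phi$ has simple normal crossings. Put
\[
K_s=(\Omega^\bullet_{Z'}(\log E),\ d+s\,d\phi/\phi).
\]
Enlarging a logarithmic lattice by one component of $E$ is a quasi-isomorphism when the new residue along that component is invertible \cite[\S2]{EV}. So $K_s$ computes $M$ over $\Q(s)$. For an integer $m\ge1$, multiplication by $\phi^m$ identifies $K_m$ with $\Omega^\bullet(\log E)(-m\dv\phi)$. By the same criterion this is quasi-isomorphic to $\Omega^\bullet(\log E)(-E_0)(*E_\infty)$, which computes $\HH$.

The cohomology of $K_s$ is finitely generated over $\Q[s]$. Hence each $\xi\in M$ has a value $\xi_m\in\HH$ for $m\gg0$, and a basis of $M$ specializes to a basis of $\HH$. We have $(\lambda\xi)_m=\xi_{m+1}$ and $(s\xi)_m=m\xi_m$. The values of $e$ are the $e_m$, and $\ct(\xi_m)=\ct(\lambda^m\xi)$ for $\xi\in\mathcal G$.

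Let $M'=\{\xi\in M:\ct(\xi_m)=0\text{ for }m\gg0\}$. By \cite{DvK}, $a_m\ne0$ for infinitely many $m$, so $e\notin M'$. The module $M/M'$ is a quotient of a localization of the simple module $\mathcal G_0$. It therefore equals this localization, is simple, and is generated by $e$. So $e,\dots,\lambda^{d-1}e$ is a basis of $M/M'$, and $e$ satisfies the minimal recurrence of $a$.

Since $\lambda M'=M'$, the specialization $\HH'\subset\HH$ of $M'$ does not depend on $m\gg0$. We obtain an isomorphism
\begin{equation}\label{sol}
(\HH/\HH')^\vee\xrightarrow{\ \sim\ }S,\qquad\beta\mapsto(\beta(e_m))_m,\qquad \ct\mapsto a .
\end{equation}

\smallskip
\emph{Step 3: Lemma \ref{indep} applies for almost all $p$.} Let $0\ne u\in S$ correspond to $\beta$. The map $\xi\mapsto\sum\beta(\xi_m)t^{m+1}$ is a nonzero morphism of $\mathcal D$-modules from $\mathcal G_0[\lambda^{-1}]$ to $\Q((t))/\Q[t^{\pm1}]$. It is injective by simplicity, and it sends $\lambda e$ to $U$. So the $\mathcal D$-module $\mathcal E\subset\Q((t))$ generated by $1$ and $U$ is an extension
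\begin{equation}\label{ext}
0\to\Q[t^{\pm1}]\to\mathcal E\to\mathcal G_0[\lambda^{-1}]\to0 .
\end{equation}
Let $L\in\Q[t][D]$ be an operator of minimal order $r$ that kills $\lambda e$ in $\mathcal G_0[\lambda^{-1}]$. Then $LU$ is a polynomial, and $1,U,\dots,D^{r-1}U$ are linearly independent over $\Q(t)$, hence over $\C_p(t)$.

Generically $\mathcal G_0$ is a quotient of a Gauss-Manin connection. The latter has a Frobenius structure, and so is solvable, for almost all $p$. For almost all $p$, moreover, the exponents lie in $\Z_{(p)}$, and $0,\infty$ and the nonzero roots of the leading coefficient of $L$ lie in distinct residue discs. This gives (1). Lemma \ref{sub}, applied to the submodule of linear relations among $1,A,\dots,D^{r-1}A$, gives (2).

For (3), let $t_0$ be a nonzero root and extend scalars. The quotient in \eqref{ext} is torsion-free, so $1$ is nonzero in $\mathcal E/(t-t_0)\mathcal E$. Choose a linear form $\Lambda$ on this space with $\Lambda(1)=1$. Then
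\[
y=\sum_k\Lambda\Big(\frac{d^kU}{dt^k}\Big)\frac{(t-t_0)^k}{k!}
\]
is a formal solution of $Ly=LU$. It converges on the residue disc by Christol's theorem.

\smallskip
\emph{Step 4: interpolation of Frobenius.} Assume also that $(Z',E)$ has good reduction at $p$, and that $\phi$ extends to a morphism to $\PP^1_{\Z_p}$ with horizontal divisor. Then $\HH\otimes\Q_p$ is the log-crystalline cohomology of $\mathcal O(-E_0)$. With its Frobenius $\Fr$, it is $D_{cris}$ of the crystalline representation $H^n_{\text{\'et}}(\overline Y,\overline Y_0;\Q_p)$; see \cite{Yam}, \cite{Bei}.

We need a weak form of the Boyarsky principle. Let $R=\Z_p\langle z\rangle$ and $s=i+pz$, with $0\le i<p$. The logarithmic connection $d+s\,d\lambda/\lambda$ on $(\PP^1_R,\{0,\infty\})$ is quasi-nilpotent modulo $p$, so it defines a crystal. Its pullback by $\lambda\mapsto\lambda^p$ is the connection with parameter $ps$. Pull both back by $\phi$, which commutes with Frobenius modulo $p$. The cohomology of a crystal is computed by its logarithmic de Rham complex \cite[\S6]{Kato}. So Frobenius gives an $R$-linear map
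\[
R\Gamma(K_s)\to R\Gamma(K_{ps}),
\]
compatible with specialization of $z$.

At an integer $s=m\ge1$ the crystal is $\mathcal O(-m\dv\phi)$. Write $\dv_0\phi$ for the divisor of zeros. The inclusions
\[
\mathcal O(-m\dv\phi)\supset\mathcal O(-m\dv_0\phi)\subset\mathcal O(-E_0)
\]
are compatible with Frobenius and induce the identifications of Step 2. So the map specializes to $\Fr$ for every $m\geq1$. Let $\xi^{(1)},\xi^{(2)},\dots$ be a basis of $M$. Letting $i$ vary, we find $\Psi_{jk}\in\mathcal A_p$ with
\begin{equation}\label{boy}
\Fr(\xi^{(j)}_m)=\sum_k\Psi_{jk}(m)\,\xi^{(k)}_{pm}\qquad(m\gg0).
\end{equation}

\smallskip
\emph{Step 5: the Frobenius operator.} Take the basis formed by $e,\dots,\lambda^{d-1}e$ and a basis of $M'$. For a basis vector $\xi\in M'$, \eqref{boy} reads $\Fr(\xi_m)\equiv\sum_{k<d}\Psi_k(m)e_{pm+k}$ modulo $\HH'$. Since $\ct\circ\Fr=p^n\ct$, we get $\sum_k\Psi_k(m)a_{pm+k}=0$. Apply Lemma \ref{indep} to the functions $\Psi_k(x/p)$, extended by zero outside $p\Z_p$. It gives $\Psi_k=0$. Thus $\Fr$ preserves $\HH'\otimes\Q_p$.

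On the quotient, $\Fr(e_{m+j})=\sum_{k<d}\Psi_{jk}(m)e_{pm+k}$. The determinant of this matrix is nonzero for $m\gg0$, because $\Fr$ is bijective. So it has only finitely many zeros in $\Z_p$ and is a unit of $\mathcal A_p$. Inverting the matrix and applying $\beta$, we see that
\[
F\beta=p^{-n}\beta\circ\Fr
\]
is a Frobenius operator under \eqref{sol}. It is the only one, by Lemma \ref{indep}.

As $Y_0$ is proper, $Gr^W_{2n}\HH=Gr^W_{2n}H^n(Y)$, which has dimension one. By purity, $p^n$ is a simple root of the characteristic polynomial of $\Fr$. Let $e^{(p)}$ be the eigenvector with $\ct(e^{(p)})=1$. Then $1$ is a simple root for $F$. If $b\in S$ corresponds to $\beta$, we have
\begin{equation}\label{ap}
\alpha_p(b)=\beta(e^{(p)}).
\end{equation}

\smallskip
\emph{Step 6: the regulator.} Suppose that $\phi$ is tempered, and let $\delta:H^{n-1}(Y_0)\to H^n(Y,Y_0)$ be the coboundary. The \'etale class of $\Xi$ spans a copy of $\Q_p$ in $H^n_{\text{\'et}}(\overline Y,\Q_p(n))$, and it vanishes on $\overline Y_0$. Its image in $H^n_{dR}(Y)\otimes\Q_p$ lies in $F^n$ and restricts to $[\omega]$ on $T$. By Lemma \ref{top} it is $[\omega]$.

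The preimage of this copy of $\Q_p$ in relative cohomology is a crystalline extension of $\Q_p$ by $\delta H^{n-1}_{\text{\'et}}(\overline Y_0,\Q_p(n))$. Up to a universal sign, its class is the image under $\delta$ of the Abel-Jacobi class of $\Xi|_{Y_0}$. This is the usual compatibility of a long exact sequence with the Hochschild-Serre spectral sequence \cite[\S9]{Jan}. The Hodge lift of $[\omega]$ is $e_0$, and its Frobenius-invariant lift is $e^{(p)}$. So \eqref{lifts} gives
\[
e^{(p)}=e_0\pm\delta\big(\nu_p(0)\big),
\]
with a sign independent of $p$. By \eqref{ap}, the theorem holds with $b^\natural=\beta(e_0)$ and $\gamma_b=\pm\beta\circ\delta$.\hfill$\square$

\section{Concluding Remarks}
The construction in \cite{dS} needs a second point of maximally unipotent monodromy, in order to move the toric class to the fiber over $t=0$. Theorem \ref{main2} evaluates the class on $\{\phi=0\}$, which may be smooth or arbitrarily singular. This is why it applies equally to $V_{10}$, $V_{14}$, $V_{22}$ and the threefolds of higher Picard rank. It also applies to $B_4$, which is set aside in \cite{dS} because its two singular points have the same absolute value: Definition \ref{frob} does not ask for a dominant singularity.

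The natural full statement would cover every prime for every tempered $\phi$. We have proved this only for the four threefolds of Theorem \ref{main1}. In general we exclude a finite set of primes, determined by the geometry in Steps 3 and 4. At such a prime some critical values of $\phi$ may be units and others not. One would then expect to combine Definitions \ref{growth} and \ref{frob}, by letting Frobenius act on the quotient of $S\otimes\Q_p$ by the exponentially decaying solutions. We leave this open.

\begin{thebibliography}{BBJR}
\bibitem[Am]{Am} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964).
\bibitem[Ba]{Ba} H. Bachmann, \emph{A $q$-recurrence for a finite Ap\'ery limit}, arXiv:2609.18271.
\bibitem[Bei]{Bei} A. Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013).
\bibitem[Bes]{Bes} A. Besser, \emph{Syntomic regulators and $p$-adic integration I}, Israel J. Math. 120 (2000).
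\bibitem[BBJR]{BBJR} A. Besser, P. Buckingham, R. de Jeu and X.-F. Roblot, \emph{On the $p$-adic Beilinson conjecture for number fields}, Pure Appl. Math. Q. 5 (2009).
\bibitem[Beu1]{Beu1} F. Beukers, \emph{Irrationality proofs using modular forms}, Ast\'erisque 147--148 (1987).
\bibitem[Beu2]{Beu2} F. Beukers, \emph{Irrationality of some $p$-adic $L$-values}, Acta Math. Sin. 24 (2008).
\bibitem[BeV]{BeV} F. Beukers and M. Vlasenko, \emph{Frobenius structure and $p$-adic zeta values}, arXiv:2302.09603.
\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.
\bibitem[BKV]{BKV} S. Bloch, M. Kerr and P. Vanhove, \emph{A Feynman integral via higher normal functions}, Compos. Math. 151 (2015).
\bibitem[BlV]{BlV} S. Bloch and M. Vlasenko, \emph{Gamma functions, monodromy and Frobenius constants}, Commun. Number Theory Phys. 15 (2021).
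\bibitem[Cal]{Cal} F. Calegari, \emph{Irrationality of certain $p$-adic periods for small $p$}, Int. Math. Res. Not. (2005).
\bibitem[CCGK]{CCGK} T. Coates, A. Corti, S. Galkin and A. Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).
\bibitem[Col1]{Col1} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996).
\bibitem[Col2]{Col2} R. Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. 127 (1997).
\bibitem[Coo]{Coo} S. Cooper, \emph{Ramanujan's theta functions}, Springer, 2017.
\bibitem[dS]{dS} G. da Silva Jr., \emph{On the arithmetic of Landau-Ginzburg model of a certain class of threefolds}, Commun. Number Theory Phys. 13 (2019); arXiv:1601.00990.
\bibitem[DK]{DK} C. Doran and M. Kerr, \emph{Algebraic $K$-theory of toric hypersurfaces}, Commun. Number Theory Phys. 5 (2011).
\bibitem[DvK]{DvK} J. Duistermaat and W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998).
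\bibitem[Dw]{Dw} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. 105 (1983).
\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.
\bibitem[Gol]{Gol} V. Golyshev, \emph{Deresonating a Tate period}, arXiv:0908.1458.
\bibitem[GKS]{GKS} V. Golyshev, M. Kerr and T. Sasaki, \emph{Ap\'ery extensions}, J. Lond. Math. Soc. 109 (2024); arXiv:2009.14762.
\bibitem[GZ]{GZ} V. Golyshev and D. Zagier, \emph{Proof of the gamma conjecture for Fano 3-folds of Picard rank 1}, Izv. Math. 80 (2016).
\bibitem[Jan]{Jan} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.
\bibitem[Kato]{Kato} K. Kato, \emph{Logarithmic structures of Fontaine-Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.
\bibitem[Katz]{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973.
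\bibitem[Ked]{Ked} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.
\bibitem[Ker]{Ker} M. Kerr, \emph{Unipotent extensions and differential equations (after Bloch-Vlasenko)}, arXiv:2008.03618.
\bibitem[Liu]{Liu} J.-C. Liu, \emph{An extension of Gauss congruences for Ap\'ery numbers}, preprint, 2024.
\bibitem[Loe]{Loe} F. Loeser, \emph{Principe de Boyarsky et $\mathcal D$-modules}, Math. Ann. 306 (1996).
\bibitem[LS]{LS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991).
\bibitem[OSS]{OSS} R. Osburn, B. Sahu and A. Straub, \emph{Supercongruences for sporadic sequences}, arXiv:1312.2195.
\bibitem[Ov]{Ov} M. Ovcharenko, \emph{On Arithmetic Mirror Symmetry for smooth Fano fourfolds}, arXiv:2604.26592.
\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
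\bibitem[Yam]{Yam} G. Yamashita, \emph{$p$-adic Hodge theory for open varieties}, C. R. Math. Acad. Sci. Paris 349 (2011).
\end{thebibliography}

\end{document}
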